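\documentclass[reqno,a4paper,11pt]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{oldtheorem}{Theorem}
\renewcommand{\theoldtheorem}{\Alph{oldtheorem}}
\newtheorem*{conjecture}{Bank's conjecture}

\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\mathcal{T}}

\begin{document}

\title[Irregular oscillation and a conjecture of Bank]{Irregular oscillation in complex differential equations and a counterexample to\\ Bank's conjecture on the gamma function}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
An entire function $h$ is exhibited for which $\Gamma e^h$ satisfies an algebraic differential equation of order at most six with polynomial coefficients. This disproves a conjecture made by Bank in 1978. The construction extends to a general method of prescribing zeros for solutions of $f^{(k)}+Af=0$, where the entire coefficient $A$ is given by a finite formula in the exponential function and one theta function. The exponent of convergence and the lower exponent of convergence of the zeros can be any rational numbers $\sigma\ge\lambda\ge0$. The real parts of the zeros can be precisely the primes, or any other Kalm\'ar elementary set, and an infinite zero-sequence can be sparser than any given computable bound. All these solutions are differentially algebraic. The main new tool is an elementary entire function whose parity at an integer detects the sign of that integer.
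\end{abstract}

\maketitle

\section{Introduction and main results}

A basic question about complex differential equations is how much regularity an equation forces on the growth and on the zeros of its solutions. For the linear equation
\begin{equation}\label{eq:lde}
f^{(k)}+Af=0
\end{equation}
with a polynomial coefficient $A\not\equiv0$, the answer is classical. The order and the lower order of each non-trivial solution agree. If $k=2$, then a non-trivial solution with infinitely many zeros has asymptotically $c\,r^{1+\deg(A)/2}$ of them in $|z|\le r$, where $c>0$; see \cite{Hille,Laine}.

Chyzhykov, Filevych, Gr\"ohn, Heittokangas and R\"atty\"a \cite{CFGHR} showed that regular growth fails in the unit disc, where the role of the polynomials is played by the Korenblum space. In the plane, a theorem of \v Seda \cite{Seda} states that every sequence of distinct points tending to infinity is the zero-sequence of a solution of $f''+Af=0$ for some entire $A$. In both constructions the irregularity is put into the coefficient through infinitely many free parameters. This leaves the question of whether regularity is forced when the equation, like one with polynomial coefficients, is determined by finitely many data. We show that, for zeros and poles, it is not.

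A meromorphic function $f$ in $\C$ is \emph{differentially algebraic} if
\begin{equation}\label{eq:ade}
\Omega\big(z,f,f',\dotsc,f^{(n)}\big)=0
\end{equation}
for some non-zero polynomial $\Omega$ with complex coefficients. The standard test case is the gamma function, which has no zeros and whose poles form one half of an arithmetic progression. H\"older \cite{Holder} proved that $\Gamma$ is not differentially algebraic. Bank and Kaufman \cite{BK} extended this to equations with coefficients in the field $\mathcal M_0$ of meromorphic functions whose Nevanlinna characteristic is $o(r)$. Bank \cite{Bank78} conjectured that the zeros and poles alone are responsible.

\begin{conjecture}
For every entire function $h$, the function $\Gamma e^h$ satisfies no non-trivial algebraic differential equation with coefficients in $\mathcal M_0$.
\end{conjecture}

Bank \cite{Bank78,Bank80} and Huang and Ng \cite{HN} confirmed the conjecture under various assumptions on the value distribution of $h$ or of one of its derivatives. Recently, L\"u and Xu \cite{LX} proved it for arbitrary $h$ and all equations of order at most two. Our first result shows that the conjecture is false, even for polynomial coefficients. Throughout, $2^w=\exp(w\log2)$ and $\N=\{1,2,\dotsc\}$.

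\begin{theorem}\label{thm:bank}
Let
\begin{equation}\label{eq:aH}
a(z)=\frac{2^{\,z\,2^{z^2}(2^z-1)}-1}{2^z-1},\qquad H(z)=\cos^2\frac{\pi a(z)}{2},
\end{equation}
and
\begin{equation}\label{eq:h}
h(z)=-\int_0^z\left(\frac{\Gamma'(\zeta)}{\Gamma(\zeta)}+\pi H(\zeta)\cot\pi\zeta\right)d\zeta .
\end{equation}
Then $h$ is entire, and $\Gamma e^h$ satisfies an equation \eqref{eq:ade} with $n\le6$. Moreover, $f=e^{-h}/\Gamma$ solves $f''+Af=0$ with an elementary entire coefficient~$A$.
\end{theorem}

By \cite{LX}, the least order at which the conjecture fails is therefore $3$, $4$, $5$ or $6$. We do not determine which. By H\"older's theorem, every counterexample with polynomial coefficients has infinite order of growth.

Theorem~\ref{thm:bank} is the simplest instance of a general phenomenon. To describe it, let
\[
\tau=\frac{2\pi i}{\log2},\qquad \Lambda=\Z+\tau\Z,\qquad
\theta(z)=c_0\sum_{j\in\Z}(-1)^j\,2^{\,jz-j(j+1)/2},
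\]
where $c_0$ is chosen so that $\theta'(0)=1$. This is a Jacobi theta function with zero set $\Lambda$. Let $\F$ be the smallest $\C$-algebra of entire functions which contains $1$, $z$, $e^z$ and $\theta$, and is closed under differentiation, composition, and those quotients that are entire. Each member of $\F$ is given by a finite formula. If $A\in\F$, then $A$ and all solutions of \eqref{eq:lde} are differentially algebraic; see Lemma~\ref{lem:da}.

For an entire function $f\not\equiv0$, let $n(r,f)$ be the number of its zeros in $|z|\le r$. The exponent of convergence and the lower exponent of convergence of the zeros are
\[
\sigma_n(f)=\limsup_{r\to\infty}\frac{\log^+n(r,f)}{\log r},\qquad
\lambda_n(f)=\liminf_{r\to\infty}\frac{\log^+n(r,f)}{\log r}.
\]
The next result is a counterpart, for zeros in the plane, of the examples in \cite[Theorem~2]{CFGHR}.

\begin{theorem}\label{thm:irregular}
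Let $k\ge2$, and let $0\le\lambda\le\sigma$ be rational numbers. Then there exists $A\in\F$ such that \eqref{eq:lde} has a non-trivial solution $f$ with $\lambda_n(f)=\lambda$ and $\sigma_n(f)=\sigma$.
\end{theorem}

The zeros can also carry arithmetic information. A set $S\subset\N$ is \emph{Kalm\'ar elementary} if some algorithm decides whether $x\in S$ in a number of steps bounded by a fixed iterate of $x\mapsto2^x$. The primes and the twin primes are examples.

\begin{theorem}\label{thm:universal}
Let $k\ge2$, and let $S\subset\N$ be Kalm\'ar elementary. Then there exists $A\in\F$ such that \eqref{eq:lde} has a solution $f$ whose zeros are simple and are mapped bijectively onto $S$ by $z\mapsto\operatorname{Re}z$.
\end{theorem}

Consequently, there is no computable lower bound for the frequency of zeros of differentially algebraic entire functions with infinitely many zeros.

\begin{corollary}\label{cor:sparse}
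Let $k\ge2$, and let $\psi:\N\to\N$ be computable, non-decreasing and unbounded. Then there exists $A\in\F$ such that \eqref{eq:lde} has a solution $f$ with infinitely many zeros and $n(r,f)\le\psi(r)$ for all $r\in\N$.
\end{corollary}

These statements concern the zeros only. No assertion is made about irregular growth of the maximum modulus.

Theorems~\ref{thm:irregular} and~\ref{thm:universal} rest on an interpolation theorem. Identify $(x,y)\in\Z^2$ with $x+y\tau\in\Lambda$. Let $\T$ be the smallest ring of functions $\Lambda\to\Q$ which contains $1$, $x$ and $y$, and which contains, together with each integer-valued member $u$, the three functions
\[
2^u,\qquad u^{-1},\qquad \mathbf 1_{\{u\le0\}} .
\]
Here $u^{-1}$ is defined to be $0$ where $u=0$. We call a set $Z\subset\Lambda$ \emph{admissible} if its indicator function $\mathbf 1_Z$ belongs to $\T$. Thus every finite Boolean combination of inequalities between integer-valued members of $\T$ defines an admissible set.

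\begin{theorem}\label{thm:tool}
The following assertions hold.
\begin{enumerate}
\item[\rm(a)] Each $u\in\T$ is the restriction to $\Lambda$ of a function in $\F$.
\item[\rm(b)] If $u\in\T$ is integer-valued, then there is a differentially algebraic meromorphic function with divisor $\sum_{\omega\in\Lambda}u(\omega)[\omega]$.
\item[\rm(c)] If $Z\subset\Lambda$ is admissible, $k\ge2$ and $m\in\N$, then there exists $A\in\F$ such that \eqref{eq:lde} has a solution whose zeros are simple and form the set $\{z\in\C:z^m\in Z\}$.
\end{enumerate}
\end{theorem}

Closed formulas for arithmetic functions are well known if integer division or principal values of the logarithm are permitted \cite{Cappallo,Mazzanti,PS}. The jumps of these operations are essential in such formulas, which therefore do not define entire functions. Here the jump is produced instead by the divisibility of $2^{np}-1$ by $2^n-1$. The proof of Theorem~\ref{thm:universal} combines Theorem~\ref{thm:tool} with coding techniques of Jones and Matijasevi\v c \cite{JM1,JM2} and Mazzanti \cite{Mazzanti}.

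Theorem~\ref{thm:bank} is proved in Section~\ref{sec:bank}, and Theorem~\ref{thm:tool} in Section~\ref{sec:tool}. Theorem~\ref{thm:irregular} follows in Section~\ref{sec:irregular}, while Section~\ref{sec:universal} contains the proofs of Theorem~\ref{thm:universal} and Corollary~\ref{cor:sparse}. Section~\ref{sec:example} treats two relatives of the gamma function.

\section{Proof of Theorem~\ref{thm:bank}}\label{sec:bank}

\subsection{An entire step function}

\begin{lemma}\label{lem:step}
The functions $a$ and $H$ in \eqref{eq:aH} are entire. For $n\in\Z$, the value $a(n)$ is an odd integer if $n>0$, and an even integer if $n\le0$. In particular,
\begin{equation}\label{eq:step}
H(n)=\begin{cases}1,& n=0,-1,-2,\dotsc,\\ 0,& n=1,2,3,\dotsc.\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
Write $b(z)=2^{z^2}(2^z-1)$, and let $\phi$ be the entire function $\phi(w)=(2^w-1)/w$. Then
\[
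a(z)=\frac{2^{zb(z)}-1}{2^z-1}=z\,2^{z^2}\,\phi\big(zb(z)\big).
\]
Hence $a$ and $H$ are entire, and $a(0)=0$.

Let $n\in\N$. Since $b(n)$ is a positive integer,
\[
a(n)=1+2^n+2^{2n}+\dotsb+2^{(b(n)-1)n}
\]
is an odd integer. On the other hand, $b(-n)=-p$, where $p=2^{n^2-n}(2^n-1)$ is a positive integer. Therefore
\[
a(-n)=\frac{2^{np}-1}{2^{-n}-1}=-2^n\big(1+2^n+\dotsb+2^{(p-1)n}\big)
\]
is an even integer.
\end{proof}

\subsection{Completion of the proof of Theorem~\ref{thm:bank}}

Let $g(z)=\pi H(z)\cot\pi z$. By \eqref{eq:step}, the poles of $g$ are precisely $0,-1,-2,\dotsc$, and they are simple with residue $1$. The function $\Gamma'/\Gamma$ has simple poles at the same points, with residue $-1$, and no others. Thus the integrand in \eqref{eq:h} is entire, and so is $h$. The function $G=\Gamma e^h$ satisfies $G'/G=-g$.

Define
\begin{gather*}
u_1=2^z,\qquad u_2=2^{z^2},\qquad u_3=2^{zu_2(u_1-1)},\\
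u_4=\exp\left(\pi i\,\frac{u_3-1}{u_1-1}\right)=e^{\pi ia},\qquad u_5=e^{2\pi iz},\qquad u_6=G,
\end{gather*}
and let $K_0=\C(z)$ and $K_j=K_{j-1}(u_j)$. For $1\le j\le5$, the function $u_j$ is the exponential of an element of $K_{j-1}$. Moreover,
\[
\frac{u_6'}{u_6}=-g=-\frac{\pi i}{4}\left(u_4+2+\frac1{u_4}\right)\frac{u_5+1}{u_5-1}\in K_5 .
\]
By induction, each field $K_j$ is closed under differentiation. The transcendence degree of $K_6$ over $\C(z)$ is at most six. Hence its seven elements $G,G',\dotsc,G^{(6)}$ are algebraically dependent over $\C(z)$. Clearing denominators gives \eqref{eq:ade}.

Finally, $f=1/G$ satisfies $f'=gf$, and therefore $f''+Af=0$ with
\[
A=-g'-g^2=\pi^2H^2-\pi H'\cot\pi z+\frac{\pi^2H(1-H)}{\sin^2\pi z}.
\]
The function $s(z)=\sin(\pi a(z))/\sin\pi z$ is entire because $a(\Z)\subset\Z$. Since $H'=-\frac\pi2a'\sin\pi a$ and $H(1-H)=\frac14\sin^2\pi a$, we obtain
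\[
A=\pi^2\left(H^2+\frac{a's\cos\pi z}{2}+\frac{s^2}{4}\right),
\]
which is elementary and entire.\qed

\section{Proof of Theorem~\ref{thm:tool}}\label{sec:tool}

\subsection{Preparations}

The series defining $\theta$ gives
\begin{equation}\label{eq:quasi}
\theta(z+\tau)=\theta(z),\qquad \theta(z+1)=-2^z\theta(z),\qquad \theta(0)=0.
\end{equation}
The second identity follows by shifting the index, and the third by the substitution $j\mapsto-1-j$. By the argument principle, $\theta$ has exactly $\tau\log2/(2\pi i)=1$ zero in each period parallelogram. Thus its zeros are simple and form $\Lambda$, and the normalization $\theta'(0)=1$ is possible.

The following lemma collects standard facts; see \cite{Rubel} for background.

\begin{lemma}\label{lem:da}
Each function in $\F$ is differentially algebraic. So is each meromorphic solution of a non-trivial linear differential equation with coefficients in $\F$.
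\end{lemma}

\begin{proof}
A meromorphic function $u$ is differentially algebraic if and only if the field $K_u=\C(z,u,u',\dotsc)$ has finite transcendence degree over $\C$. This property is preserved by field operations and differentiation. It is also preserved by solving a linear equation, since only finitely many generators are then adjoined to the differential field generated by the coefficients.

If $u$ and $v$ are entire and $v$ is non-constant, then all derivatives of $u\circ v$ belong to the field generated by $K_v$ and $\{w\circ v:w\in K_u\}$. Thus the property is preserved by composition. It holds for $z$ and $e^z$, and it holds for $\theta$ because $(\theta'/\theta)'$ is elliptic by \eqref{eq:quasi}.
\end{proof}

The function
\[
\iota(z)=\frac{\pi z-\sin\pi z}{\pi z^2}
\]
belongs to $\F$, and satisfies $\iota(0)=0$ and $\iota(n)=1/n$ for all $n\in\Z\setminus\{0\}$. It allows us to divide by integer values without creating poles.

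\subsection{Proof of (a) and (b)}

Iterating \eqref{eq:quasi} gives
\[
\theta(z+x+y\tau)=(-1)^x\,2^{\,xz+x(x-1)/2}\,\theta(z),\qquad x,y\in\Z .
\]
By differentiating at $z=0$, we find that
\begin{equation}\label{eq:derivs}
\theta'(\omega)=(-1)^x\,2^{x(x-1)/2},\qquad
\theta''(\omega)=\big(2x\log2+\theta''(0)\big)\,\theta'(\omega)
\end{equation}
for $\omega=x+y\tau$. Note that $\theta'(\omega)$ is a non-zero integer for every $x\in\Z$. Consequently, the functions
\[
X(z)=\frac{\theta''(z)\,\iota(\theta'(z))-\theta''(0)}{2\log2},\qquad Y(z)=\frac{z-X(z)}{\tau}
\]
belong to $\F$, and satisfy $X(x+y\tau)=x$ and $Y(x+y\tau)=y$.

The members of $\T$ that are restrictions of functions in $\F$ therefore form a ring containing $1$, $x$ and $y$. If $U\in\F$ restricts to an integer-valued function $u$, then $2^U$, $\iota\circ U$ and $H\circ U$ belong to $\F$. They restrict to $2^u$, $u^{-1}$ and $\mathbf 1_{\{u\le0\}}$, the last by Lemma~\ref{lem:step}. Hence this ring is all of $\T$, which proves (a).

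For the same $U$ and $u$, the function $U\theta'/\theta$ is analytic outside $\Lambda$. At each $\omega\in\Lambda$ it has at most a simple pole, with integer residue $u(\omega)$. It is thus the logarithmic derivative of a meromorphic function $f$ with the required divisor. Since $\theta f'-U\theta'f=0$, assertion (b) follows from Lemma~\ref{lem:da}.

\subsection{Proof of (c)}

In addition to placing the zeros, we have to make $f^{(k)}$ vanish at each of them. Let
\[
P(z)=z^{1-m}\,\theta(z^m),\qquad W=\{\zeta\in\C:\zeta^m\in\Lambda\}.
\]
Then $P\in\F$, and the zero set of $P$ is $W$. We have $P'(0)=1$, and $P'(\zeta)=m\,\theta'(\zeta^m)$ for $\zeta\in W\setminus\{0\}$. By \eqref{eq:derivs}, $P'(\zeta)$ is a non-zero integer for every $\zeta\in W$. Hence
\[
\nu_1(z)=z-P(z)\,\iota(P'(z))
\]
satisfies $\nu_1(\zeta)=\zeta$ and $\nu_1'(\zeta)=0$ for all $\zeta\in W$. Let $\nu\in\F$ be the $k$th iterate of $\nu_1$. Since $2^k\ge k+1$,
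\begin{equation}\label{eq:flat}
\nu(z)=\zeta+O\big((z-\zeta)^{k+1}\big),\qquad z\to\zeta,\quad \zeta\in W .
\end{equation}

By (a), there exists $\chi\in\F$ which agrees with $\mathbf 1_Z$ on $\Lambda$. Define
\[
g(z)=\frac{\chi\big(\nu(z)^m\big)}{P(z)}\sum_{j=1}^{k+1}\frac{P^{(j)}(\nu(z))}{j!}\,\big(z-\nu(z)\big)^{j-1}.
\]
This function is analytic outside $W$. Fix $\zeta\in W$. By \eqref{eq:flat} and Taylor's formula, the sum equals $P(z)/(z-\zeta)+O((z-\zeta)^{k+1})$, while $\chi(\nu(z)^m)=\mathbf 1_Z(\zeta^m)+O((z-\zeta)^{k+1})$. Since $\zeta$ is a simple zero of $P$,
\[
g(z)=\frac{\mathbf 1_Z(\zeta^m)}{z-\zeta}+O\big((z-\zeta)^k\big),\qquad z\to\zeta .
\]
It follows that $g=f'/f$ for an entire function $f$ whose zeros are simple and form the set $\{\zeta:\zeta^m\in Z\}$. Near each such zero,
\[
f(z)=f'(\zeta)(z-\zeta)+O\big((z-\zeta)^{k+2}\big),
\]
so $f^{(k)}(\zeta)=0$ because $k\ge2$. Therefore $A=-f^{(k)}/f$ is entire. Being a polynomial in $g,g',\dotsc,g^{(k-1)}$, it is a quotient of two members of $\F$. Thus $A\in\F$.\qed

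\section{Proof of Theorem~\ref{thm:irregular}}\label{sec:irregular}

Choose $m\in\N$ with $m\ge\sigma$, and write
\[
\alpha=\frac\lambda m=\frac{p_1}{q},\qquad \beta=\frac\sigma m=\frac{p_2}{q},
\]
where $0\le p_1\le p_2\le q$ are integers and $q\ge1$. For $Z\subset\Lambda$, let $n_Z(r)$ be the number of points of $Z$ in $|z|\le r$. We use the union of a regular set and a set consisting of widely separated blocks.

If $\alpha=0$, let $Z_1=\emptyset$. Otherwise, let
\[
Z_1=\big\{x+y\tau:\ x\ge1,\ y\ge0,\ y^{p_1}\le x^q<(y+1)^{p_1}\big\}.
\]
This set is admissible. It consists of the points with $x\ge1$ and $y=\lfloor x^{1/\alpha}\rfloor\ge x$, and hence $n_{Z_1}(r)\asymp r^\alpha$ as $r\to\infty$.

Next, let $R_x=2^{q2^{x^2}}$. Both $R_x$ and $R_x^\beta=2^{p_22^{x^2}}$ are integer-valued members of $\T$, so
\[
Z_2=\big\{x+y\tau:\ x\ge1,\ R_x\le y<R_x+R_x^\beta\big\}
\]
is admissible. For each $x\ge1$, it has $R_x^\beta$ points with real part $x$. These lie in $R_x<|z|<21R_x$, because $1<|\tau|<10$, $x\le R_x$ and $\beta\le1$. Consequently,
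\[
n_{Z_2}(r)\le r^\beta\log_2r,\quad r\ge2,\qquad\text{and}\qquad n_{Z_2}(21R_x)\ge R_x^\beta .
\]
Since $\log R_x/\log R_{x+1}=2^{-2x-1}$, we also have
\[
n_{Z_2}(R_{x+1})\le xR_x^\beta\le R_x^2=R_{x+1}^{\,o(1)},\qquad x\to\infty .
\]

The set $Z=Z_1\cup Z_2$ is admissible, and $\max\{n_{Z_1},n_{Z_2}\}\le n_Z\le n_{Z_1}+n_{Z_2}$. The estimates above yield
\[
\liminf_{r\to\infty}\frac{\log n_Z(r)}{\log r}=\alpha,\qquad
\limsup_{r\to\infty}\frac{\log n_Z(r)}{\log r}=\beta .
\]
As $0\notin Z$, the solution given by Theorem~\ref{thm:tool}(c) satisfies $n(r,f)=m\,n_Z(r^m)$. Hence $\lambda_n(f)=m\alpha=\lambda$ and $\sigma_n(f)=m\beta=\sigma$.\qed

\section{Proof of Theorem~\ref{thm:universal}}\label{sec:universal}

By Theorem~\ref{thm:tool}(c) with $m=1$, it suffices to find an admissible set that is mapped bijectively onto $S$ by $x+y\tau\mapsto x$. The difficulty is that only one auxiliary variable $y$ is available. The packing of many unknowns into binary digits in Section~\ref{sec:pack} follows Mazzanti \cite{Mazzanti}; see also \cite{PS}. The reduction to inequalities in one unknown in Section~\ref{sec:one} follows an idea of Jones and Matijasevi\v c \cite{JM1,JM2}. We give the details, since all functions involved must be shown to lie in $\T$.

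\subsection{Preparations}

We need the following basis theorem, in which $\lfloor u/0\rfloor=0$.

\begin{oldtheorem}[\cite{Mazzanti}, see also \cite{Marchenkov}]\label{thm:basis}
Every Kalm\'ar elementary function of non-negative integers, and in particular the indicator function of every Kalm\'ar elementary set, is given by a finite expression built from its variables and non-negative integer constants by the operations
\[
u+v,\qquad uv,\qquad \max\{u-v,0\},\qquad \lfloor u/v\rfloor,\qquad 2^u .
\]
\end{oldtheorem}

By a \emph{tower} we mean a fixed iterate of $x\mapsto2^x$.

\begin{lemma}\label{lem:dioph}
There exist $d\in\N$, towers $t=t(x)$ and $w=w(x)$, and a polynomial $E(x,\mathbf b)$ with integer coefficients in $x,b_1,\dotsc,b_d,2^{b_1},\dotsc,2^{b_d}$ such that, for all $x\in\N$,
\begin{enumerate}
\item[\rm(i)] $0\le E(x,\mathbf b)<2^w$ for all $\mathbf b$ in the cube $Q_x=\{0,\dotsc,t-1\}^d$;
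\item[\rm(ii)] $x\in S$ if and only if $E(x,\mathbf b)=0$ for some $\mathbf b\in Q_x$.
\end{enumerate}
\end{lemma}

\begin{proof}
Express $\mathbf 1_S$ by Theorem~\ref{thm:basis}, and introduce one unknown for the value of each subexpression. All unknowns range over the non-negative integers. The relations $c=u+v$, $c=uv$ and $c=2^u$ are already equations of the permitted form. The relation $c=\max\{u-v,0\}$ holds if and only if
\[
c+v=u+s,\qquad cs=0
\]
for some $s$. The relation $c=\lfloor u/v\rfloor$ holds if and only if
\[
(v+c)\big((u-cv-s)^2+(s+s'+1-v)^2\big)=0
\]
for some $s,s'$. In both cases the additional unknowns can be chosen to be at most $v$.

Add equations which assign the value $x$, or the appropriate constant, to each innermost subexpression, and the value $1$ to the whole expression. Let $E$ be the sum of the squared differences of the two sides of all these equations. Then $E\ge0$, and $E(x,\mathbf b)=0$ is solvable precisely when $x\in S$.

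If $u,v<T$ for an integer $T\ge4$, then each operation in Theorem~\ref{thm:basis} gives a value less than $2^T$. By induction, a single tower $t$ exceeds the values of all subexpressions for all $x\in\N$. This proves (ii). A sufficiently high tower $w$ gives (i) in the same way.
\end{proof}

\subsection{Reduction to one divisibility}\label{sec:pack}

From now on, a function of $x\in\N$ is regarded as a function on $\Lambda$ by evaluating it at
\[
\max\{x,1\}=x+(1-x)\mathbf 1_{\{x\le0\}}\in\T .
\]
In particular, $t,w\in\T$. For $0\le e<2^w$, let
\[
\delta(e)=(2^w-1)(2^w+1-e),
\]
so that $0<\delta(e)<2^{2w}$. The binary expansion of $\delta(0)=2^{2w}-1$ contains $2w$ ones. If $e\ge1$, then
\[
\delta(e)=(2^w-e)\,2^w+(e-1).
\]
The numbers $2^w-e$ and $e-1$ add up to $2^w-1$, so their $w$-digit binary expansions are complementary. Thus $\delta(e)$ contains exactly $w$ ones for $e\ge1$.

Define the positive integers
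\begin{equation}\label{eq:M}
M=\sum_{\mathbf b\in Q_x}\delta\big(E(x,\mathbf b)\big)\,2^{\,2w(b_1+b_2t+\dotsb+b_dt^{d-1})},
\qquad D=2^{\,wt^d+1}.
\end{equation}
The summands occupy disjoint blocks of $2w$ binary digits. Hence the number of ones in the binary expansion of $M$ is
\[
s_2(M)=wt^d+w\cdot\#\{\mathbf b\in Q_x:E(x,\mathbf b)=0\}.
\]
By Legendre's formula, the exponent of $2$ in $n!$ is $n-s_2(n)$. The exponent of $2$ in $\binom{2M}{M}$ is therefore $s_2(M)$, and Lemma~\ref{lem:dioph} gives
\begin{equation}\label{eq:div}
x\in S\quad\Longleftrightarrow\quad D\ \text{divides}\ \binom{2M}{M}.
\end{equation}

Clearly $D\in\T$, and we claim that $M\in\T$. Expand $E$ in \eqref{eq:M} into monomials. Then $M$ becomes a fixed polynomial, with integer coefficients, in $x$, $2^w$ and finitely many sums
\[
\sum_{b=0}^{t-1}b^jq^b,\qquad q=2^{\,2wt^{i-1}+l},
\]
where $1\le i\le d$ and $j,l\ge0$ are integers independent of $x$. Each such sum equals
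\[
\left(q\,\frac{\partial}{\partial q}\right)^{j}\frac{q^t-1}{q-1}=\frac{B_j(t,q,q^t)}{(q-1)^{j+1}},
\]
where $B_j$ is a polynomial with integer coefficients. The functions $q$ and $q^t$ are powers of $2$ whose exponents are integer-valued members of $\T$, and $q-1$ is a positive integer. Thus each sum belongs to $\T$, and the claim follows.

\subsection{Completion of the proof of Theorem~\ref{thm:universal}}\label{sec:one}

Let $L=2^{2M+3}D$. Both $L$ and $L^{2M+1}$ are powers of $2$ with positive integer exponents in $\T$, and so they belong to $\T$. Consider the real number
\[
\xi=\frac{L^M}{\sqrt{1-4/L}}=\sum_{j=0}^\infty\binom{2j}{j}L^{M-j}.
\]
Since $L\ge4^{M+2}$,
\[
0<\sum_{j>M}\binom{2j}{j}L^{M-j}\le\frac{4^{M+1}}{L-4}<1 .
\]
The terms with $j<M$ are multiples of $L$, and hence of $D$. Therefore $\xi$ is not an integer, and $\lfloor\xi\rfloor$ is a positive integer congruent to $\binom{2M}{M}$ modulo $D$. By \eqref{eq:div}, a number $x\in\N$ belongs to $S$ if and only if
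\[
Dy<\xi<Dy+1
\]
for some $y\in\N$, and this $y$ is then unique. Since $\xi^2=L^{2M+1}/(L-4)$, the points $x+y\tau$ obtained in this way are exactly those satisfying
\[
x\ge1,\qquad y\ge1,\qquad (Dy)^2(L-4)<L^{2M+1}<(Dy+1)^2(L-4).
\]
These are inequalities between integer-valued members of $\T$. They define an admissible set with the required property.\qed

\subsection{Proof of Corollary~\ref{cor:sparse}}

Consider a Turing machine which computes $\psi(1),\psi(2),\dotsc$ in turn, using at least one step for each value. Let it pass through a marked state, for one step, whenever it finds that $\psi(j)>\psi(j-1)$. Let $S$ be the set of times at which the machine is in the marked state.

Whether $x\in S$ is decided by simulating $x$ steps, so $S$ is Kalm\'ar elementary. It is infinite because $\psi$ is unbounded. By time $r$, only values $\psi(j)$ with $j\le r$ have been computed, and hence $S\cap[1,r]$ has at most $\psi(r)$ elements. The solution given by Theorem~\ref{thm:universal} therefore has infinitely many zeros, and at most $\psi(r)$ of them lie in the half-plane $\operatorname{Re}z\le r$.\qed

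\section{Example}\label{sec:example}

The analogue of Bank's conjecture fails for other members of the gamma family as well. Let $p_-$ and $p_+$ be polynomials with integer values on $\Z$. By \eqref{eq:step}, the equation
\[
\frac{f'(z)}{f(z)}=\Big(p_-(z)H(z)+p_+(z)\big(1-H(z)\big)\Big)\,\pi\cot\pi z
\]
has a meromorphic solution with divisor
\[
\sum_{n\le0}p_-(n)[n]+\sum_{n>0}p_+(n)[n].
\]
The right-hand side of the equation lies in the field $K_5$ of Section~\ref{sec:bank}, so $f$ satisfies \eqref{eq:ade} with order at most six. For $p_-(z)=1-z$ and $p_+=0$, the function $f$ is the Barnes $G$-function multiplied by a zero-free entire function.

The $q$-gamma function with $q=1/2$ has no zeros, and it has simple poles at the points $x+y\tau\in\Lambda$ with $x\le0$ and no other poles. By Theorem~\ref{thm:tool}(b), applied to $u=-\mathbf 1_{\{x\le0\}}$, it too becomes differentially algebraic after multiplication by a suitable zero-free entire function.

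\end{document}
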